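\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the stability of phase retrieval with reference point sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the recovery of a two dimensional acoustic field from intensity measurements with the help of reference point sources. Zhang, Guo, Li and Liu gave an explicit retrieval formula and proved that it is stable, uniformly in the wavenumber. We give a short proof of their stability theorem and of the determinant bound on which it rests, under the same hypotheses and with better constants. One energy inequality for Bessel's equation replaces their separate expansions for large and small arguments. The error in the strength of the reference sources, which takes up much of their noise analysis, cancels from our argument.
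\end{abstract}

\section{Introduction}

Determining a source from the waves it emits is a basic task in acoustic and medical imaging. If the complex field is measured at suitable frequencies, the source can be computed directly by the Fourier method \cite{ZG15}. Often, however, a receiver records only the modulus of the field. Bao, Lin and Triki \cite{BLT11} treated such data by continuation. Zhang, Guo, Li and Liu \cite{ZGLL18}, drawing on the reference ball of \cite{LLZ09}, added known point sources and recovered the phase from a $2\times2$ linear system.

This technique has since been carried over to far-field data \cite{ZGSW20}, where the determinant of the system is an exact multiple of a sine, and to the biharmonic equation \cite{CGZ24}. Both papers follow the noise analysis of \cite{ZGLL18}, and the second also uses its Bessel expansions. Ji, Liu and Zhang \cite{JLZ18} proved Lipschitz stability for a different scheme, with one reference point and three complex strengths.

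The model is as follows. Let $a>0$, and let $S\in L^2(\mathbb{R}^2)$ have compact support in $V_0=(-a,a)^2$. For a wavenumber $k>0$, the outgoing solution of $\Delta u+k^2u=S$ is
\[
u(x,k)=-\int_{V_0}\Phi_k(x,y)S(y)\,\mathrm{d}y,\qquad
\Phi_k(x,y)=\frac{\ri}{4}H(k|x-y|),
\]
where $H:=H_0^{(1)}=J_0+\ri Y_0$ is the Hankel function. The receivers lie on a circle $\Gamma_R=\{|x|=R\}$ enclosing $\overline{V_0}$. The wavenumbers are those required by the Fourier method: for $N\in\mathbb{N}_+$ and a small $k^*>0$,
\[
\mathbb{K}_N=\left\{\frac{\pi}{a}|\bm{n}| : \bm{n}\in\mathbb{Z}^2,\ 1\le|\bm{n}|_\infty\le N\right\}\cup\{k^*\}.
\]
Since $|u|$ cannot distinguish $S$ from $-S$, further data are needed.

\begin{problem}[Phase retrieval]\label{prob}
For each $k\in\mathbb{K}_N$, find $u(\cdot,k)$ on $\Gamma_R$ from noisy measurements of its modulus and of the moduli observed after known point sources are added to $S$.
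\end{problem}

The main theorem of \cite{ZGLL18} (Theorem 3.2 in the arXiv version) states that, for relative noise level $0<\epsilon<1$, the retrieved field has relative error at most $\epsilon C_\epsilon$ in the maximum norm on each measurement arc, where
\begin{equation}\label{oldC}
C_\epsilon=\frac{2.5(2+\epsilon)^2(3+\epsilon)+15}{1-\epsilon}.
\end{equation}
Its proof rests on a lower bound for a determinant of Bessel functions (Theorem 3.1 there). That bound is obtained from an integral representation of $H$ when $k\ne k^*$, and from the series of $J_0$ and $Y_0$ when $k=k^*$. The remainders are estimated term by term, and both expansions are used again in the error estimate.

We reprove both theorems by means of two observations. First, after normalization the determinant solves Bessel's equation in normal form, with initial values $0$ and $1$. It is therefore close to a sine, and a single error bound serves for all of $\mathbb{K}_N$. Second, the true field satisfies the retrieval equations for \emph{every} strength of the reference sources. We may thus compare noisy and exact data at the strength actually used, and no perturbation of the strength has to be estimated.

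The tools behind the first observation are classical. The monotone energy is of Sonin's type \cite[\S7.31]{Szego}, and the use of variation of constants is standard in the Liouville--Green method \cite[Chapter 6]{Olv74}. Krasikov \cite{Kra11} combined the two to approximate individual Bessel functions with explicit errors. Here they are applied to the determinant itself. The scheme, its parameters, and the estimate of $r_1-r_2$ below through a difference of squares come from \cite{ZGLL18}, but no result of that paper is assumed.

Section \ref{sec:formula} recalls the scheme and writes the retrieval formula in complex form. Section \ref{sec:stability} contains the proofs, and Section \ref{sec:conclusion} concludes.

\section{Reference sources and the retrieval formula}\label{sec:formula}

Put $\vartheta_\mu=\mu\pi/m$. Divide $\Gamma_R$ into the $m$ arcs
\[
\Gamma_j=\{R(\cos\theta,\sin\theta): |\theta-\vartheta_{2j-1}|\le\pi/m\},\qquad j=1,\dots,m,
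\]
and assign to $\Gamma_j$ the two reference points
\[
z_{j,\ell}=\lambda_\ell R(\cos\vartheta_{2j-1},\sin\vartheta_{2j-1}),\qquad \ell=1,2.
\]
The parameters are those of \cite{ZGLL18}:
\begin{equation}\label{assumption}
\begin{gathered}
m\ge10,\qquad \tau\ge6,\qquad k^*=\frac{\pi}{30a},\qquad \lambda_1=\frac12,\\
(R,\lambda_2)=
\begin{cases}
\left(\tau a,\ \dfrac12+\dfrac{\pi}{2kR}\right), & k\in\mathbb{K}_N\setminus\{k^*\},\\[3mm]
\left(6a,\ -\dfrac32\right), & k=k^*.
\end{cases}
\end{gathered}
\end{equation}

From now on we fix $j$ and $k\in\mathbb{K}_N$ and drop them from the notation. Fields are restricted to $\Gamma_j$, the symbol $\|\cdot\|$ denotes the norm of $L^\infty(\Gamma_j)$, and
\[
r_\ell(x)=|x-z_{j,\ell}|,\qquad h_\ell(x)=H(kr_\ell(x)),\qquad \ell=1,2.
\]

Adding a point source of strength $c>0$ at $z_{j,\ell}$ changes the field to $v=u-c\,\Phi_k(\cdot,z_{j,\ell})=u-\ri c h_\ell/4$. Expanding $|v|^2$ gives
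\begin{equation}\label{identity}
\im(\bar u h_\ell)=\frac{2}{c}\left(|v|^2-|u|^2\right)-\frac{c}{8}|h_\ell|^2
\qquad\text{for every } c>0.
\end{equation}
The right-hand side involves only moduli and known quantities. At each point of $\Gamma_j$ one is thus led to a system
\begin{equation}\label{system}
\im(\bar\zeta h_\ell)=Y_0(kr_\ell)\re\zeta-J_0(kr_\ell)\im\zeta=f_\ell,\qquad \ell=1,2,
\end{equation}
with real data $f_\ell$ and unknown $\zeta\in\mathbb{C}$. Its matrix and determinant are
\[
A=\begin{pmatrix} Y_0(kr_1)&-J_0(kr_1)\\ Y_0(kr_2)&-J_0(kr_2)\end{pmatrix},
\qquad \det A=\im(\bar h_1h_2).
\]
When $\det A\ne0$, Cramer's rule gives the retrieval formula
\begin{equation}\label{formula}
\zeta=\frac{f_2h_1-f_1h_2}{\det A}.
\end{equation}

With noise of level $0<\epsilon<1$, the algorithm of \cite{ZGLL18} for Problem \ref{prob} has three steps.

\medskip\noindent\textbf{Step 1.} Measure $|u|$. The result $b_0\ge0$ is assumed to satisfy
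\begin{equation}\label{noise0}
\big\|b_0-|u|\big\|\le\epsilon\|u\|.
\end{equation}

\noindent\textbf{Step 2.} For $\ell=1,2$ in turn, add a point source at $z_{j,\ell}$ of strength
\[
c_\ell=\frac{\|b_0\|}{\|\Phi_k(\cdot,z_{j,\ell})\|}=\frac{4\|b_0\|}{\|h_\ell\|},
\]
and measure the modulus of the field $v_\ell=u-\ri c_\ell h_\ell/4$. The result $b_\ell\ge0$ is assumed to satisfy
\begin{equation}\label{noise1}
\big\|b_\ell-|v_\ell|\big\|\le\epsilon\|v_\ell\|.
\end{equation}

\noindent\textbf{Step 3.} Let the retrieved field $u^\epsilon$ be the solution of \eqref{system} with data
\begin{equation}\label{data}
f_\ell^\epsilon=\frac{2}{c_\ell}\left(b_\ell^2-b_0^2\right)-\frac{c_\ell}{8}|h_\ell|^2,\qquad \ell=1,2.
\end{equation}

In the notation of \cite{ZGLL18}, the quantities $A$, $c_\ell$, $v_\ell$, $b_0$, $b_\ell$ are $A_{j,k}$, $c^\epsilon_{j,\ell,k}$, $\hat v_{j,\ell,k}$, $|u^\epsilon_{j,k}|$, $|v^\epsilon_{j,\ell,k}|$. By \eqref{noise0}, $\|b_0\|=0$ exactly when $\|u\|=0$. In that case one sets $u^\epsilon=0$ and there is nothing to prove, so we assume $\|u\|>0$.

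\section{Stability of the retrieved field}\label{sec:stability}

We need three standard facts about Bessel functions: the differential equation, the Wronskian $J_0(t)Y_0'(t)-J_0'(t)Y_0(t)=2/(\pi t)$, and the leading term at infinity \cite[(10.2.1), (10.5.2), (10.2.5)]{NIST}. For $w(t)=\sqrt{\pi t/2}\,H(t)$, $t>0$, they read
\begin{equation}\label{facts}
w''+\Big(1+\frac{1}{4t^2}\Big)w=0,\qquad \im(\bar ww')=1,\qquad
\lim_{t\to\infty}\big(w(t)-\mathrm{e}^{\ri(t-\pi/4)}\big)=0.
\end{equation}
The first inequality of the next lemma is well known \cite[\S13.74]{Watson}. We include it because the same argument yields both.

\begin{lemma}\label{lem}
For $0<s\le t$,
\begin{gather}
|H(s)|^2\le\frac{2}{\pi s},\label{modulus}\\
\left|\frac{\pi}{2}\sqrt{st}\,\im\big(\overline{H(s)}H(t)\big)-\sin(t-s)\right|
\le\frac{1}{16}\Big(\frac ts-1\Big).\label{sine}
\end{gather}
\end{lemma}

\begin{proof}
Fix $s$ and let $y(t)=\im\big(\overline{w(s)}w(t)\big)$. By \eqref{facts}, $y$ is a real solution of the same equation as $w$, with $y(s)=0$ and $y'(s)=1$. The energy $y'^2+\big(1+1/(4t^2)\big)y^2$ equals $1$ at $t=s$ and has derivative $-y^2/(2t^3)\le0$. Hence
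\[
|y|\le1\quad\text{and}\quad|y'|\le1\qquad\text{on }[s,\infty).
\]
The first bound gives $|w(s)|=\limsup_{t\to\infty}|y(t)|\le1$, which is \eqref{modulus}. The second gives $|y(r)|\le r-s\le r^2/(4s)$ for $r\ge s$. By variation of constants,
\[
|y(t)-\sin(t-s)|=\left|\int_s^t\sin(t-r)\,\frac{y(r)}{4r^2}\,\mathrm{d}r\right|\le\frac{t-s}{16s},
\]
which is \eqref{sine}.
\end{proof}

To bound the determinant, it remains to locate $r_1$ and $r_2$.

\begin{theorem}\label{thm:det}
Assume \eqref{assumption}. Let $d=1/(kR)$ if $k\ne k^*$, and $d=1/2$ if $k=k^*$. Then
\begin{equation}\label{det}
|\det A|\ge d\quad\text{on }\Gamma_j,\qquad\text{and}\qquad \|h_1\|\,\|h_2\|\le2d.
\end{equation}
\end{theorem}

\begin{proof}
Let $x=R(\cos\theta,\sin\theta)\in\Gamma_j$, $\rho_\ell=r_\ell/R$ and $\gamma=\cos(\theta-\vartheta_{2j-1})$. Then $\rho_\ell^2=1+\lambda_\ell^2-2\lambda_\ell\gamma$ and $\gamma\ge\cos(\pi/10)>0.95$. In particular $\rho_1^2=5/4-\gamma$, so
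\[
0.5\le\rho_1\le0.55.
\]
Let $s\le t$ be the numbers $kr_1,kr_2$ in increasing order. We shall check in each case that
\begin{equation}\label{gap}
\frac{4\pi}{11}\le t-s\le\frac\pi2.
\end{equation}
This implies $\sin(t-s)\ge\cos\frac{3\pi}{22}\ge1-\frac12\big(\frac{3\pi}{22}\big)^2>0.9$, and then \eqref{sine} gives
\begin{equation}\label{lower}
|\det A|\ge\frac{2}{\pi kR\sqrt{\rho_1\rho_2}}\left(0.9-\frac1{16}\Big(\frac ts-1\Big)\right).
\end{equation}

Case (i): $k\ne k^*$. Here $kR\ge6\pi$, so $\delta:=\lambda_2-\lambda_1=\pi/(2kR)\le1/12$. Therefore $\rho_2\ge1-\lambda_2\ge5/12$, and
\[
\rho_1^2-\rho_2^2=\delta(2\gamma-1-\delta)\ge0.8\,\delta.
\]
Thus $\rho_2<\rho_1\le0.55$, and division by $\rho_1+\rho_2\le1.1$ gives $\rho_1-\rho_2\ge8\delta/11$. The triangle inequality gives $\rho_1-\rho_2\le\delta$. Multiplying by $kR$ proves \eqref{gap}. Also $t/s-1\le\delta/\rho_2\le1/5$. By \eqref{lower} and \eqref{modulus},
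\[
|\det A|\ge\frac{2\,(0.9-1/80)}{0.55\,\pi kR}>\frac1{kR},\qquad
\|h_1\|\,\|h_2\|\le\frac{2}{\pi kR}\cdot\frac{12}{5}<\frac{2}{kR}.
\]

Case (ii): $k=k^*$. Here $kR=\pi/5$ and $\rho_2^2=13/4+3\gamma$, so $2.45\le\rho_2\le2.5$. Hence $0.38\pi\le t-s\le0.4\pi$, which proves \eqref{gap}. Also $t/s\le5$. By \eqref{lower} and \eqref{modulus},
\[
|\det A|\ge\frac{10\,(0.9-1/4)}{\pi^2\sqrt{0.55\cdot2.5}}>\frac12,\qquad
\|h_1\|\,\|h_2\|\le\frac{10}{\pi^2\sqrt{0.5\cdot2.45}}<1. \qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:det} contains \cite[Theorem 3.1]{ZGLL18}, whose lower bounds are $\big(1-\frac{7}{20\tau}\big)/(kR)$ for $k\ne k^*$ and $4/9$ for $k=k^*$. One estimate covers both cases because the error in \eqref{sine} depends only on the ratio $t/s$. It does not require $s$ or $t$ to be large.
\end{remark}

In particular $u^\epsilon$ is well defined, and we can prove the main result.

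\begin{theorem}\label{thm:stability}
Assume \eqref{assumption}, \eqref{noise0} and \eqref{noise1}, with $0<\epsilon<1$. Then, for every $k\in\mathbb{K}_N$ and $j=1,\dots,m$,
\[
\|u^\epsilon-u\|\le\epsilon\,\frac{2(2+\epsilon)\big((2+\epsilon)^2+1\big)}{1-\epsilon}\,\|u\|
\le\epsilon\,C_\epsilon\|u\|,
\]
where $C_\epsilon$ is the constant \eqref{oldC}.
\end{theorem}

\begin{proof}
Subtract \eqref{identity}, taken with $c=c_\ell$, from \eqref{data}. The terms containing $|h_\ell|^2$ cancel, so $u^\epsilon-u$ solves \eqref{system} with data
\[
g_\ell=\frac{2}{c_\ell}\Big[\big(b_\ell^2-|v_\ell|^2\big)-\big(b_0^2-|u|^2\big)\Big].
\]
Put $p=2+\epsilon$. Factoring the differences of squares, we obtain from \eqref{noise0} and \eqref{noise1}
\[
\big\|b_0^2-|u|^2\big\|\le\epsilon p\|u\|^2,\qquad
\big\|b_\ell^2-|v_\ell|^2\big\|\le\epsilon p\|v_\ell\|^2.
\]
Moreover, \eqref{noise0} and the choice of $c_\ell$ give
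\[
\|v_\ell\|\le\|u\|+\|b_0\|\le p\|u\|,\qquad c_\ell\ge\frac{4(1-\epsilon)\|u\|}{\|h_\ell\|}.
\]
Consequently
\[
\|g_\ell\|\le\frac{\epsilon p(p^2+1)}{2(1-\epsilon)}\,\|u\|\,\|h_\ell\|.
\]
Now \eqref{formula} and \eqref{det} yield
\[
\|u^\epsilon-u\|\le\frac{\|g_2\|\,\|h_1\|+\|g_1\|\,\|h_2\|}{d}
\le\frac{2\epsilon p(p^2+1)}{1-\epsilon}\,\|u\|.
\]
Finally, $2p(p^2+1)\le2p^2(p+1)<(1-\epsilon)C_\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The stability of the phase retrieval formula of \cite{ZGLL18} follows from one energy inequality for Bessel's equation, elementary bounds on two distances, and the identity \eqref{identity}. The argument covers all the parameters allowed there, and it lowers the stability constant in the limit $\epsilon\to0$ from $45$ to $20$. The algorithm itself is unchanged, so the retrieved field can be passed to the Fourier method \cite{ZG15} as before.

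\end{document}
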